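\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Lam}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\hull}[1]{\langle #1 \rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Saturated orbit closures and trees of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the classification of closures of absolute period leaves in the Hodge bundle in genus at least $3$, and hence of the classification of saturated $\GL^+(2,\R)$-orbit closures. The main step is a cut-and-paste argument that deforms any holomorphic $1$-form with nondiscrete periods, within its leaf, to a connected sum of flat tori. No rigidity theorem from homogeneous or Teichm\"uller dynamics is used.
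\end{abstract}

\maketitle

\section{Introduction}

A point of the Hodge bundle $\Om\cM_g$ is a closed Riemann surface $X$ of genus $g$ together with a holomorphic $1$-form $\om \neq 0$, or equivalently a translation surface. The group $\GL^+(2,\R)$ acts on $\Om\cM_g$ by deforming translation structures linearly. The locally defined period map $(X,\om) \mapsto [\om] \in H^1(X;\C)$ is a holomorphic submersion, and its fibers form the {\em absolute period foliation}. Thus two forms lie in the same leaf when they are joined by a path along which the integrals over closed loops stay constant. The action of $\GL^+(2,\R)$ permutes the leaves. Our aim is to determine the closures of the leaves by classical means.

The area $A$ and the group $\Per(\om) \subset \C$ of integrals over closed loops are constant on a leaf $L$. Let $\Lam$ be the closure of $\Per(\om)$, and let $\ell$ be the identity component of $\Lam$. Since $A > 0$, the group $\Lam$ spans $\C$ over $\R$, so one of the following holds.
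\begin{enumerate}
\item $\ell = 0$, and $\Lam$ is a lattice.
\item $\ell$ is a line, and $\Lam = \R + i\Z$ up to the action of $\GL^+(2,\R)$.
\item $\ell = \Lam = \C$.
\end{enumerate}
Write $\Om_A^\Lam\cM_g$ for the set of forms of area $A$ with $\ell + \Per(\om) = \Lam$. When $\Lam = \C$, this is the set of all forms of area $A$. We reprove the following theorem of Calsamiglia, Deroin and Francaviglia \cite{CDF}.

\begin{thm} \label{thm:closures}
Let $g \geq 3$. The leaf $L$ is closed if $\Lam$ is a lattice, and its closure is $\Om_A^\Lam\cM_g$ in all other cases.
\end{thm}

A union of leaves is called {\em saturated}. Theorem \ref{thm:closures} quickly gives the classification of saturated orbit closures, as stated by Winsor \cite{Win24}.

\begin{thm} \label{thm:sat}
Let $g \geq 3$, and let $\cM \subset \Om\cM_g$ be a saturated $\GL^+(2,\R)$-orbit closure. If some form in $\cM$ has nondiscrete periods, then $\cM = \Om\cM_g$. If not, then $\cM$ is a locus of torus covers.
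\end{thm}

Both results rest on the next theorem. A {\em tree of tori} is a collection of $g$ flat tori joined by $g-1$ pairs of short slits in the pattern of a tree.

\begin{thm} \label{thm:tree}
Every leaf with nondiscrete periods contains a tree of tori.
\end{thm}

In \cite{Win24}, this statement is Lemma 2.1. It is derived there from Theorem \ref{thm:sat}, whose proof depends on the theorem of Eskin, Mirzakhani and Mohammadi \cite{EMM} and on \cite{AEM}, \cite{SW} and \cite{Wri}. Our main point is that Theorem \ref{thm:tree} has a short direct proof, so that the implication can be reversed and all of these inputs dropped.

The idea is as follows. Pinching curves within the leaf produces a graph of tori, and we choose such a graph with as many tori as possible. It has no loop, since a torus joined to itself can be recut into two tori. If it has a cycle, we slide one edge of the cycle along the other edges and try to make a loop. This fails only when all the tori have the same lattice and every period lies in that lattice.

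In Section \ref{sec:leaf} we deduce Theorems \ref{thm:closures} and \ref{thm:sat} from Theorem \ref{thm:tree} by changing three tori at a time. Section \ref{sec:background} states the four classical facts that we use: Schiffer variations, the existence of a cylinder, the description of period matrices in genus $3$, and Kronecker's theorem. Section \ref{sec:tree} proves Theorem \ref{thm:tree}. Section \ref{sec:three} proves the required statement about three tori. That statement plays the role of the low genus cases quoted in \cite{Win24}, and we include its proof so that no case of Theorem \ref{thm:closures} is assumed. \\

\paragraph{\bf Notes and references.} The proof of Theorem \ref{thm:closures} in \cite{CDF} shows that the fibers of the period map on the Torelli cover are connected, apart from fibers consisting of double covers of tori. It then applies Kapovich's classification of $\Sp(2g,\Z)$-orbit closures \cite{Kap}, which was obtained from Ratner's theorem. The shorter proof in \cite{Win24} is the closest to ours, and from it we take the plan of working with connected sums of tori and changing some of the tori while the others stay fixed. Yang \cite{Yan} has recently given a Hodge-theoretic proof of Theorem \ref{thm:sat}, which relies on \cite{EMM} and on work of Filip \cite{Fil}.

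Several of our steps are known, and are reproved here in the form we need. Lemma \ref{lem:node}, and its proof by twin segments and a cylinder, come from \cite{CDF}. Isoperiodic deformations of nodal surfaces are used throughout \cite{CDF}, and degenerations also underlie Hamenst\"adt's proof of ergodicity \cite{Ham}. Lemma \ref{lem:torelli} is an observation of McMullen \cite{McM14}. The rest of Section \ref{sec:three} proves the nondiscrete genus $3$ case of Kapovich's theorem. The method, which replaces Ratner's theorem by Kronecker's, is that of Winsor \cite[Section 2]{Win26}, arranged so as to avoid a case analysis by number fields. Our contribution is the passage from Lemma \ref{lem:node} to Theorem \ref{thm:tree}, and the resulting elementary proof of the two classifications. We do not reprove the connectedness and ergodicity theorems of \cite{CDF}, or the separate theorem of \cite{Win24} on free pairs of pants in other strata.

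\section{Leaf closures and orbit closures} \label{sec:leaf}

We first introduce a way of describing leaves. We then prove Theorems \ref{thm:closures} and \ref{thm:sat}, assuming Theorem \ref{thm:tree} and Theorem \ref{thm:three} below. \\

\paragraph{\bf Nodal surfaces.} To {\em cross-glue} two straight segments with the same holonomy is to slit along both and glue the left side of each to the right side of the other.

A {\em nodal surface} $Y$ is a finite disjoint union of closed translation surfaces, its {\em components}, together with finitely many disjoint pairs $\{p,q\}$ of distinct regular points, its {\em nodes}. We call $p$ and $q$ the {\em ends} of the node, and we require that identifying the two ends of each node gives a connected space. The {\em periods} of $Y$ are the integrals over closed loops in this space.

We {\em open} a node by cross-gluing short segments $[p,p+s]$ and $[q,q+s]$. This creates two simple zeros. It does not affect the periods, because the local primitives vanishing at $p$ and $q$ fit together across the slits. Since $s$ ranges over a punctured disk, which is connected, all the forms obtained by opening every node of $Y$ lie in one leaf. We denote this leaf by $L(Y)$ and say that $Y$ {\em represents} it.

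A continuous deformation of $Y$ with constant periods does not change $L(Y)$. For instance, we may {\em slide} a node, which means moving both of its ends by the same translation while avoiding the zeros and the other nodes. If the node is separating, we may even move its ends independently.

\begin{lem} \label{lem:replace}
Let $Y_0$ be a nodal surface formed by some of the components of $Y$ and some of the nodes among them, and suppose $L(Y_0) = L(Y_1)$. Then $L(Y)$ is represented by a nodal surface obtained from $Y$ by replacing $Y_0$ with $Y_1$, and moving the ends on $Y_0$ of the remaining nodes to suitable points of $Y_1$.
\end{lem}

\begin{proof}
Open the nodes of $Y_0$ and of $Y_1$, and join the resulting forms by a piecewise real-analytic path $(X_t,\om_t)$, $0 \leq t \leq 1$, in their leaf. Choose primitives $F_t$ of $\om_t$ on the universal covers, depending piecewise analytically on $t$. Let $N \subset \C$ consist of the critical values of all the $F_t$, together with the values of $F_1$ on the lifts of the slits in $X_1$. This is a countable union of points and smooth arcs, so it has measure zero. After sliding the remaining nodes slightly, we may assume that $F_0(p) \notin N$ whenever $p$ is a lift of one of their ends on $X_0$.

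Move each such point by the rule $F_t(p_t) = F_0(p)$. Away from the zeros this determines $p_t$ uniquely, and the motion descends to $X_t$ because the periods are constant. By compactness, it continues until $p_t$ runs into a zero, which never happens since $F_0(p) \notin N$. Distinct ends stay distinct by uniqueness, and the integrals between them stay constant. We have therefore deformed the whole nodal surface with constant periods. At $t = 1$ the ends are off the slits, which we shrink back to nodes.
\end{proof}

The {\em graph} of $Y$ has a vertex for each component and an edge for each node. Suppose this graph is a tree and the components are tori $\C/\Lam_1,\dots,\C/\Lam_g$. Opening the nodes gives what we called a tree of tori. Every node separates, so after opening the other nodes we can move either of its ends to any torus on the same side. In this way we can turn $Y$ into a star centered at $\C/\Lam_1$, with the ends of the nodes in prescribed positions. Hence $L(Y)$ depends only on the lattices, and not on their order. We denote it by $L(\Lam_1,\dots,\Lam_g)$.

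The {\em area} of a lattice is the area of its quotient torus. The {\em type} of a tuple of lattices consists of their total area and the closure of their sum. A type is {\em nondiscrete} if this closure is not discrete. The next result is proved in Section \ref{sec:three}.

\begin{thm} \label{thm:three}
If $(\Lam_1,\Lam_2,\Lam_3)$ and $(\Lam_1',\Lam_2',\Lam_3')$ have the same nondiscrete type, then the second triple is a limit of triples whose leaf is $L(\Lam_1,\Lam_2,\Lam_3)$.
\end{thm}

\begin{lem} \label{lem:type}
For $g \geq 3$, the leaves of any two $g$-tuples of lattices of the same nondiscrete type have the same closure.
\end{lem}

\begin{proof}
As in any foliation, the closure of a leaf is saturated. By Theorem \ref{thm:three} and Lemma \ref{lem:replace}, applied in both directions, the closure of $L(\Lam_1,\dots,\Lam_g)$ is therefore unchanged by the following move: replace three of the lattices, whose sum is not discrete, by any triple of the same type.

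A closed nondiscrete subgroup that spans $\C$ contains a lattice of any given area. It also contains a pair of lattices of any given total area whose sum is dense in it. Indeed, in $\R + i\Z$ we can use lattices $s\Z + i\Z$, and in $\C$ lattices $s\Z[i]$, taking two values of $s$ with irrational ratio for the pair.

Let $(\Lam_1,\dots,\Lam_g)$ have nondiscrete type $(A,\Lam)$. The lattices are not all commensurable, so after reordering, $\Lam_1 + \Lam_2$ is not discrete. Fix a small $\eps > 0$. For $j = 3,\dots,g$ in turn, replace $(\Lam_1,\Lam_2,\Lam_j)$ by a triple of the same type in which the third lattice has area $\eps$ and lies in the closure of the sum of the first two. At the end, $\Lam_1 + \Lam_2$ is dense in $\Lam$ and the other lattices have area $\eps$.

Let $(\Lam_1',\dots,\Lam_g')$ be a second tuple of type $(A,\Lam)$. Applying this procedure to it first, we may assume that $\Lam_1' + \Lam_2'$ is dense in $\Lam$. We then apply it to $(\Lam_1,\dots,\Lam_g)$, with $g\eps$ less than the total area of $\Lam_1'$ and $\Lam_2'$. Now for $j = 3,\dots,g$ in turn, replace $(\Lam_1,\Lam_2,\Lam_j)$ by a triple of the same type consisting of a pair whose sum is dense in $\Lam$, followed by $\Lam_j'$. The choice of $\eps$ leaves positive area for the pair at each step. At the last step we take the pair to be $(\Lam_1',\Lam_2')$.
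\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closures}]
If $\Lam$ is a lattice, then $H^1(X;\Lam)$ is closed and discrete in $H^1(X;\C)$. Hence $L$ meets every foliation chart in a closed set, and $L$ is closed.

Otherwise, we may assume that $\Lam$ is $\C$ or $\R + i\Z$. The set $\Om_A^\Lam\cM_g$ contains $L$. It is closed, since in the second case it is defined by fixing the area and requiring $\im [\om]$ to be a primitive integral class. By Theorem \ref{thm:tree} and Lemma \ref{lem:type}, the closure of $L$ contains every form of area $A$ whose period group has closure $\Lam$.

These forms are dense in $\Om_A^\Lam\cM_g$ because the period map is open. When $\Lam = \C$, perturb $[\om]$ to a class with dense periods and rescale it to have area $A$. When $\Lam = \R + i\Z$, perturb $\re [\om]$ so that the period group has rank $2g$, and rescale $\re [\om]$ to restore the area. The period group is then a nondiscrete subgroup of $\R + i\Z$ meeting every component, so it is dense in $\R + i\Z$.
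\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sat}]
If $\Per(\om)$ is discrete, then integrating $\om$ gives a branched covering $X \to \C/\Per(\om)$. This proves the last assertion. If some form in $\cM$ has nondiscrete periods, then by Theorem \ref{thm:closures} and invariance, $\cM$ contains $\Om_A^{\R + i\Z}\cM_g$ for some $A$. Applying diagonal matrices, we see that $\cM$ contains every form for which $\im [\om]$ is a rational class. Such forms are dense in $\Om\cM_g$.
\end{proof}

\section{Background on surgeries and periods} \label{sec:background}

\paragraph{\bf Schiffer variations.} A {\em segment} is an oriented straight path with no zero in its interior. Two distinct segments are {\em twins} if they start at the same point $Z$ and have the same holonomy. Then $Z$ is a zero, and their interiors are embedded and disjoint. Suppose that $Z$ and the two terminal points $W,W'$ are all distinct, so that the twins form an embedded arc. Cross-gluing longer and longer initial parts of the twins gives a path in the leaf, called a {\em Schiffer variation}, which ends at the surface obtained by cross-gluing the whole twins. On that surface $Z$ has split into two points, while $W$ and $W'$ have merged into one point whose cone angle is the sum of theirs. See \cite[Section 5]{CDF} and \cite{McM13}. \\

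\paragraph{\bf Cylinders.} Every translation surface of genus at least $2$ contains a cylinder of closed geodesics bounded by saddle connections \cite{Mas}. \\

\paragraph{\bf Period matrices in genus $3$.} Let $\mathfrak{H}_3$ be the space of symmetric complex $3 \times 3$ matrices with positive definite imaginary part. A Riemann surface of genus $3$ with a symplectic homology basis $\{\alpha_j,\beta_j\}$ has a period matrix $\tau \in \mathfrak{H}_3$. For each $a \in \C^3$ it carries a unique holomorphic $1$-form with $\alpha$-periods $a$, and the $\beta$-periods of this form are $\tau a$. The set $J$ of period matrices is the complement of a closed analytic subset of $\mathfrak{H}_3$, namely the locus of products of principally polarized abelian varieties \cite{OU}. By Torelli's theorem, $J$ is the quotient of the space of surfaces with a symplectic basis by the involution that negates the basis. In particular, paths in $J$ lift to this space. \\

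\paragraph{\bf Kronecker's theorem.} A point of $\R^n$ lies in the closure of a subgroup if and only if every real linear form that is integral on the subgroup is integral at that point. For $v \in \R^n$, let $\hull{v}$ be the smallest real subspace defined over $\Q$ that contains $v$. Then the closure of $\Z^n + \R v$ is $\Z^n + \hull{v}$. Note also that a linear map $T$ defined over $\Q$ sends $\hull{v}$ onto $\hull{Tv}$, since images and preimages of rational subspaces are rational.

\section{Trees of tori} \label{sec:tree}

This section proves Theorem \ref{thm:tree}. The first two lemmas create a node, and the third creates a torus.

\begin{lem} \label{lem:pinch}
If $(X,\om)$ has twins that start at $Z$ and both end at $W \neq Z$, then its leaf is represented by a nodal surface with one node.
\end{lem}

\begin{proof}
The twins form a simple closed curve. Cross-gluing them cuts $X$ along this curve and closes up each boundary circle to a segment. We get a translation surface, possibly disconnected, containing two disjoint embedded segments with the same holonomy. Let their midpoints form a node. Open this node along the two segments, and use two Schiffer variations to extend the slits forward and backward to the whole segments. The result is $(X,\om)$.
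\end{proof}

\begin{lem} \label{lem:node}
Every leaf in genus at least $2$ is represented by a nodal surface with one node.
\end{lem}

\begin{proof}
Suppose $L$ is a counterexample. By Lemma \ref{lem:pinch}, on every surface in $L$, twins that both end away from their starting point have distinct terminal points. Cross-gluing them is therefore a Schiffer variation.

We first find a form in $L$ with a single zero. Choose $(X,\om) \in L$ with a zero $W$ of the largest possible order. If there are other zeros, there is a saddle connection $\gamma$ from a zero $Z \neq W$ to $W$. Let $v$ be its holonomy, and let $P \subset \C$ be the countable group generated by the integrals along paths between zeros. Using period coordinates on the stratum, move $Z$ by a small vector $u$ relative to the other zeros. This keeps us in $L$ and changes the holonomy of $\gamma$ to $v - u$. Choose $u$ so that $v - u$ is not parallel to any nonzero element of $P$.

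Now consider a saddle connection leaving $Z$ in the direction of $\gamma$. It cannot end at $Z$, since its holonomy would lie in $P$. Its holonomy is thus $v' - u$ for some $v' \in P$, and $v' = v$ because $v' - v \in P$ is a real multiple of $v - u$. It follows that a second ray from $Z$ in this direction gives a twin of $\gamma$ that does not end at $Z$. Cross-gluing these twins increases the order of $W$, a contradiction. Hence $W$ is the only zero of $\om$.

Take a cylinder $C$ on $(X,\om)$. Suppose a saddle connection $\sigma$ lies on both of its boundaries. The segments across $C$ joining each point of $\sigma$ to itself, in a suitable fixed direction, sweep out another cylinder, each of whose boundaries is a single saddle connection. These two saddle connections are distinct, since otherwise $\sigma$ would be the whole boundary of $C$ and $X$ would be a torus. We may therefore assume that the two boundaries of $C$ meet only at $W$.

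Parametrize the two boundaries by arclength as paths $x,y : [0,w] \to X$ that start at $W$ and run in the same direction. Choose $0 = s_0 < s_1 < \dots < s_{2n} = w$ so that the $s_j$ with $j$ even are the times at which $x$ or $y$ visits $W$. For $j = 1,\dots,2n$ in turn, cross-glue $x[s_{j-1},s_j]$ and $y[s_{j-1},s_j]$, regarding $x$ and $y$ at each stage as the boundary paths of $C$ in the current surface. Step $j$ merges $x(s_j)$ with $y(s_j)$, so the segments in the next step are twins. For odd $j$, the points $x(s_j)$ and $y(s_j)$ are never identified with any other subdivision point, so at each step the twins end away from their starting point. Thus every step is a Schiffer variation, and the final surface lies in $L$. But on that surface the two boundaries of $C$ are glued to each other, so $C$ has become a connected component of genus $1$. This is a contradiction.
\end{proof}

\begin{lem} \label{lem:loop}
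A torus with one node represents the same leaf as two tori joined by one node.
\end{lem}

\begin{proof}
Let the torus be $\C/(\Z a + \Z b)$ and let the node be $\{p,q\}$. Since $p \neq q$, after exchanging $a$ and $b$ if necessary, the closed geodesics with holonomy $a$ through $p$ and through $q$ are disjoint. They cut the torus into two cylinders, and cross-gluing them closes up each cylinder to a torus. For $0 < t < 1$, cross-gluing $[p,p+ta]$ and $[q,q+ta]$ gives a path in the original leaf. The surface at time $t$ is also obtained from the two new tori by cross-gluing the complementary segments, which have holonomy $(1-t)a$. As $t \to 1$, these shrink to a node.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Let $L$ be a leaf in genus $g$. A nodal surface representing $L$ has at most $g-1$ nodes, since each node accounts for two of the $2g-2$ zeros. By Lemmas \ref{lem:node} and \ref{lem:replace}, a representative with the most nodes has only tori as components. Among the representatives whose components are all tori, call those with the most components {\em maximal}. By Lemmas \ref{lem:loop} and \ref{lem:replace}, no node of a maximal representative has both ends on the same torus. Fix a maximal representative $Y$.

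Suppose $e = \{p,q\}$ and $f = \{r,r'\}$ are distinct nodes, with $p$ and $r$ on a torus $T$ and with $r'$ on a torus $T'$. Suppose there is $u \in \C$ such that
\begin{equation} \label{eq:push}
p + u = r, \qquad q + u \neq r' .
\end{equation}
Then we can {\em push} $p$ through $f$ onto $T'$, as follows. Slide the nodes other than $e$ and $f$ slightly, so that $q + u$ is not one of their ends. The translations that make $e$ hit another node form a closed discrete subset of $\C$, so we can slide $e$ by a vector very close to $u$. Open $f$ along very short slits, slide $e$ so that $p$ crosses the slit once, and shrink the slits again. Meanwhile the other end of $e$ stays near $q + u$ and meets nothing. The result is a maximal representative with the same tori, in which one end of $e$ has moved from $T$ to $T'$.

If $q$ is not on $T'$, then \eqref{eq:push} can always be satisfied. If $q$ is on $T'$, then it cannot be satisfied, since pushing would put both ends of $e$ on $T'$. Applying this also with $T$ and $T'$ exchanged, we find that whenever $e$ and $f$ join the same two tori,
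\[
\{u \in \C : p + u = r\} = \{u \in \C : q + u = r'\} .
\]
These sets are cosets of the lattices of $T$ and $T'$. We conclude:
\begin{itemize}
\item[($*$)] If $e$ and $f$ join the same two tori, then these tori have the same lattice, and the translation $T \to T'$ taking $r$ to $r'$ takes $p$ to $q$.
\end{itemize}

Suppose the graph of $Y$ is not a tree. Fix a spanning tree, and let $e$ be any node outside it. By pushing one end of $e$ along the tree toward the other end, we can make $e$ join the same two tori as some tree node. We can then pass from any tree node to an adjacent one. Namely, if tree nodes join $T$ to $T'$ and $T'$ to $T''$, and $e$ joins $T$ to $T'$, we push one end of $e$ from $T'$ to $T''$ and then the other from $T$ to $T'$. By ($*$), all the tori therefore have the same lattice $\Lam_0$.

Identify each torus with $\C/\Lam_0$ by a translation, so that the two ends of each tree node have the same image. The difference in $\C/\Lam_0$ between the two ends of a node is unchanged by sliding and by pushing through tree nodes. By ($*$), this difference is zero for $e$, and hence for every node. The identifications thus define a map from $Y$, with the ends of each node identified, to $\C/\Lam_0$. All periods of $L$ then lie in $\Lam_0$. So if the periods are not discrete, the graph of $Y$ is a tree.
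\end{proof}

\begin{rmk}
When the graph is not a tree, it has fewer than $g$ vertices, so the map to $\C/\Lam_0$ has degree less than $g$. Conversely, a tree of $g$ tori with discrete periods has at least $g$ times the area of $\C/\Per(\om)$. The leaves containing no tree of tori are therefore exactly those for which $\Per(\om)$ is a lattice and $X \to \C/\Per(\om)$ has degree less than $g$.
\end{rmk}

\section{Triples of tori} \label{sec:three}

It remains to prove Theorem \ref{thm:three}. Write $z \wedge w = \im(\overline{z}w)$, and call $z,w \in \C$ {\em independent} if $z \wedge w \neq 0$. We record the periods of a symplectic basis in genus $3$ as a pair $(a,b) \in \C^3 \times \C^3$, whose {\em area} is $\sum_j a_j \wedge b_j$. The group $\Sp(6,\Z)$ acts on pairs by change of basis and preserves area. It contains the permutations of the three indices, the {\em swaps} $(a_j,b_j) \mapsto (b_j,-a_j)$, and the maps $(a,b) \mapsto (a,b+Sa)$ for $S$ in the group $\Sym_3(\Z)$ of symmetric integer matrices.

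A pair is {\em positive} if $a_j \wedge b_j > 0$ for each $j$. A positive pair determines three lattices $\Z a_j + \Z b_j$, and hence a leaf.

\begin{lem} \label{lem:torelli}
Positive pairs in the same $\Sp(6,\Z)$-orbit determine the same leaf.
\end{lem}

\begin{proof}
The associated trees of tori $(X,\om)$ and $(X',\om')$ have symplectic bases with the same periods $(a,b)$. Both period matrices lie in $D = \{\tau \in \mathfrak{H}_3 : \tau a = b\}$, which is a convex open subset of a complex affine space. Since $D \setminus J$ is a proper closed analytic subset of $D$, they are joined by a path in $D \cap J$. Lift this path, starting at $X$, and take on each surface the form with $\alpha$-periods $a$. This gives a path with constant periods from $(X,\om)$ to $(X',\pm\om')$. The sign does not matter, because $(X',-\om')$ is a tree of tori with the same lattices as $(X',\om')$.
\end{proof}

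For $a \in \C^3$, let $\ell(a)$ be the identity component of the closure of $\Z a_1 + \Z a_2 + \Z a_3$, and let $G(a) \subset \C^3$ be the closure of $\Sym_3(\Z)a$. A closed $\Sp(6,\Z)$-invariant set containing $(a,b)$ also contains $(a,b+c)$ for all $c \in G(a)$.

\begin{lem} \label{lem:kronecker}
Let $\ell$ be $\R$ or $\C$.
\begin{enumerate}
\item If $u,v$ are independent and $w \in \C$, then $\ell \subset \ell(u,v,w+t)$ for almost every $t \in \ell$.
\item If the two entries of $a$ other than $a_j$ are independent, then for every $t \in \ell(a)$ there is $c \in G(a) \cap \ell(a)^3$ with $c_j = t$.
\item If $a^0 \in \C^3 \setminus \R^3$, then for almost every $a \in a^0 + \ell^3$, the group $G(a)$ contains the real hyperplane $H = \{c \in \ell^3 : \sum_j a_j \wedge c_j = 0\}$ of $\ell^3$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Only countably many real linear forms on $\C$ are integral at $u$ and $v$. For almost every $t$, those that are also integral at $w + t$ vanish on $\ell$. Now apply Kronecker's theorem.

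For the other two parts, consider the real column vector
\[
k = \re a \times \im a = (a_2 \wedge a_3,\ a_3 \wedge a_1,\ a_1 \wedge a_2)^T .
\]
When $k \neq 0$, the map $\R^3 \to \C$, $x \mapsto x \cdot a$, is onto with kernel $\R k$, and the map $S \mapsto Sa$ on $\Sym_3(\R)$ has kernel $\R kk^T$. Kronecker's theorem then gives
\[
\ell(a) = \hull{k} \cdot a, \qquad \hull{kk^T}a \subset G(a) .
\]

(2) Taking the $m$-th row is a linear map defined over $\Q$, so it sends $\hull{kk^T}$ onto $\hull{k_m k}$. This subspace lies in $\hull{k}$ for every $m$, and it equals $\hull{k}$ for $m = j$ because $k_j \neq 0$. Hence we can take $c = Sa$ for a suitable $S \in \hull{kk^T}$.

(3) As $a$ ranges over $a^0 + \ell^3$, the vector $k$ ranges over $\R^3$ if $\ell = \C$, and over the plane orthogonal to $\im a^0$ if $\ell = \R$. The matrices $kk^T$ therefore span a space $\Sigma$ of dimension $6$ or $3$, respectively. A rational linear form that does not vanish on $\Sigma$, evaluated at $kk^T$, is a nonzero real polynomial in $a$. So for almost every $a$ we have $k \neq 0$ and $\Sigma \subset \hull{kk^T}$. Then $\Sigma a \subset G(a)$ has dimension $5$ or $2$. It is contained in $H$, which has the same dimension, so it equals $H$.
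\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
After reordering, $\Lam_2$ is not contained in $\Q\Lam_1$. Choose a primitive vector $a_2 \in \Lam_2$ outside $\Q\Lam_1$, and a primitive vector $a_3 \in \Lam_3$ independent of $a_2$. Since $\Q a_2 + \Q a_3 \neq \Q\Lam_1$, there is a primitive vector $a_1 \in \Lam_1$ outside $\Q a_2 + \Q a_3$. The $a_j$ generate a group of rank $3$, so $\ell(a) \neq 0$. Complete each $a_j$ to a positively oriented basis $(a_j,b_j)$ of $\Lam_j$, and let $\cO$ be the closure of the $\Sp(6,\Z)$-orbit of $(a,b)$. Positivity is an open condition, so by Lemma \ref{lem:torelli} it suffices to show that $\cO$ contains a positive pair defining $(\Lam_1',\Lam_2',\Lam_3')$.

If some $(a^*,b^*) \in \cO$ has $\ell(a^*) = \C$, replace $(a,b)$ by this pair, ordered so that $a_2,a_3$ are independent. Otherwise $\ell(a)$ is a line, and we rotate the plane so that $\ell(a) = \R$. In both cases put $\ell = \ell(a)$. Then for all $(a^*,b^*) \in \cO$,
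\begin{equation} \label{eq:max}
\ell \subset \ell(a^*) \quad \text{implies} \quad \ell = \ell(a^*) .
\end{equation}
Since $\im a \neq 0$, we can add some $Sa$ with $S \in \Sym_3(\Z)$ to $b$ so that no $b_j$ is real.

We claim that $\cO$ contains the set $Q$ of all pairs $(a',b') \in (a,b) + \ell^6$ with the same area as $(a,b)$. Near any point of $Q$, the area is a nonconstant affine function of $a' \in a + \ell^3$ for fixed $b'$. The projection $Q \to b + \ell^3$ is therefore open, and it is enough to treat almost every $b'$. We may thus assume that $b_1',a_3$ are independent and that $b_1',b_2'$ are independent. By Lemma \ref{lem:kronecker}(1) and Fubini's theorem, we may also assume that $\ell \subset \ell(a^*)$ for each of the triples $a^*$ in the list
\begin{equation} \label{eq:list}
(a_1,a_2,a_3), \quad (b_1',a_2,a_3), \quad (b_1',b_2',a_3), \quad (b_1',b_2',b_3') .
\end{equation}

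Starting from $(a,b)$, for $j = 1,2,3$ in turn, use Lemma \ref{lem:kronecker}(2) to change the $j$-th entry of the second vector to $b_j'$, and then apply the $j$-th swap. The first vector runs through the list \eqref{eq:list}. By \eqref{eq:max}, each use of the lemma changes entries only by elements of $\ell$. We arrive at a pair $(b',-a'') \in \cO$ with $a'' \in a + \ell^3$. This pair has the same area as $(b',-a')$, so Lemma \ref{lem:kronecker}(3) gives $(b',-a') \in \cO$ for almost every $b'$. Undoing the swaps proves the claim.

If $\ell = \C$, then $Q$ contains every pair of the given area, and we are done. Suppose $\ell = \R$. By \eqref{eq:max}, the imaginary parts of each triple in \eqref{eq:list} span a $1$-dimensional space over $\Q$. Consecutive triples share two independent entries, which are not both real, so this space is the same for all four triples. Hence the entries of $\im(a,b)$ generate a group $h\Z$ with $h > 0$, and $\Lam_1 + \Lam_2 + \Lam_3$ has closure $\R + ih\Z$. The triple $(\Lam_1',\Lam_2',\Lam_3')$ has the same type, so the imaginary part of a positive pair defining it is also $h$ times a primitive vector of $\Z^6$. Since $\Sp(6,\Z)$ acts transitively on primitive vectors, this pair can be moved into $Q$, and it therefore lies in $\cO$.
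\end{proof}

\begin{thebibliography}{McM14}

\bibitem[AEM]{AEM} A. Avila, A. Eskin and M. M\"oller, {\em Symplectic and isometric $\mathrm{SL}(2,\R)$-invariant subbundles of the Hodge bundle}, J. Reine Angew. Math. 732 (2017).

\bibitem[CDF]{CDF} G. Calsamiglia, B. Deroin and S. Francaviglia, {\em A transfer principle: from periods to isoperiodic foliations}, Geom. Funct. Anal. 33 (2023); arXiv:1511.07635.

\bibitem[EMM]{EMM} A. Eskin, M. Mirzakhani and A. Mohammadi, {\em Isolation, equidistribution, and orbit closures for the $\mathrm{SL}(2,\R)$ action on moduli space}, Ann. of Math. 182 (2015).

\bibitem[Fil]{Fil} S. Filip, {\em Semisimplicity and rigidity of the Kontsevich--Zorich cocycle}, Invent. Math. 205 (2016).

\bibitem[Ham]{Ham} U. Hamenst\"adt, {\em Ergodicity of the absolute period foliation}, Israel J. Math. 225 (2018).

\bibitem[Kap]{Kap} M. Kapovich, {\em Periods of abelian differentials and dynamics}, Contemp. Math. 744 (2020); arXiv:1710.11234.

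\bibitem[Mas]{Mas} H. Masur, {\em Closed trajectories for quadratic differentials with an application to billiards}, Duke Math. J. 53 (1986).

\bibitem[McM13]{McM13} C. McMullen, {\em Navigating moduli space with complex twists}, J. Eur. Math. Soc. 15 (2013).

\bibitem[McM14]{McM14} C. McMullen, {\em Moduli spaces of isoperiodic forms on Riemann surfaces}, Duke Math. J. 163 (2014).

\bibitem[OU]{OU} F. Oort and K. Ueno, {\em Principally polarized abelian varieties of dimension two or three are Jacobian varieties}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 20 (1973).

\bibitem[SW]{SW} J. Smillie and B. Weiss, {\em Minimal sets for flows on moduli space}, Israel J. Math. 142 (2004).

\bibitem[Win24]{Win24} K. Winsor, {\em Saturated orbit closures in the Hodge bundle}, Int. Math. Res. Not. (2024); arXiv:2210.08795.

\bibitem[Win26]{Win26} K. Winsor, {\em Isoperiodic forms and invariant subvarieties of connected strata}, arXiv:2606.01587.

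\bibitem[Wri]{Wri} A. Wright, {\em Cylinder deformations in orbit closures of translation surfaces}, Geom. Topol. 19 (2015).

\bibitem[Yan]{Yan} R. Yang, {\em Rank and rel in strata of abelian differentials}, arXiv:2611.25118.

\end{thebibliography}

\end{document}
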